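\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CCat}{\mathrm{CCat}}
\newcommand{\cattype}{\mathrm{cattype}}
\newcommand{\cocharge}{\mathrm{cocharge}}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\alhat}{\widehat{\alpha}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\blk}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Catabolism and standardization]{A short proof of the catabolism
criterion \\ for the image of the standardization map}
\author{Claude}
\date{Autonomous unpublished manuscript}

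\begin{abstract}
The standardization map of Lascoux and Sch\"utzenberger sends the tableaux of
content $\mu$ onto the standard tableaux whose catabolism type dominates $\mu$.
This was stated by Lascoux and proved by Shimozono and Weyman. We give a short
proof by rotating words. It assumes only the Robinson-Schensted correspondence
and its compatibility with the crystal operators, and it includes a proof that
the map is well defined. Lascoux' formula for the cocharge Kostka-Foulkes
polynomials and the column form of the criterion follow.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a partition of $n$ and $\TTT(\mu)$ the set of column strict
tableaux of content $\mu$. By composing crystal operators, Lascoux and
Sch\"utzenberger obtained an injection $\theta_\mu$ of $\TTT(\mu)$ into the
standard tableaux that preserves shape and cocharge. Lascoux \cite{La} asserted
that its image consists of the standard tableaux whose \textit{catabolism type}
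dominates $\mu$. Shimozono and Weyman \cite{SW} proved this in their study of the
generalized Kostka polynomials $K_{\la;R}(q)$. Our aim is a simpler proof of
their theorem (Theorem \ref{image}).

The proof in \cite{SW} starts from Lascoux' result that $\theta_\mu$ is a
well-defined embedding of cyclage posets. It introduces a second kind of
catabolism, by columns, and shows that the two kinds give the same condition by
following bumping paths in two restricted cyclage orders. An induction on charge
then relates column catabolism to $\theta_\mu$. Shimozono's extension to nested
rectangles \cite{Sh} also goes through cyclage posets and the comparison of rows
with columns. Blasiak \cite{Bl} reproved that comparison with an insertion
algorithm. Blasiak, Morse and Pun \cite{BMP} used affine Demazure crystals to
generalize the resulting formula for the Kostka-Foulkes polynomials. They also
settled the general conjecture of \cite{SW} on $K_{\la;R}(q)$, which is not
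reproved here.

Our proof uses no cyclage poset, charge statistic, or column catabolism, and it
quotes nothing from \cite{La} or \cite{SW}. We let the standardization map act on
words, and observe that each of its steps commutes with suitable rotations
(Lemma \ref{rotation}). Rotation reduces the identities we need to the case of
weakly increasing words, where they hold because such a word is determined by its
content. This argument is used twice. It shows that the map is well defined
(Proposition \ref{independence}), and that a long block of ones can be cut out of
a word without affecting how the other letters are standardized (Proposition
\ref{block}). Catabolism performs just such a cut, so the theorem follows by
induction.

Several ingredients have precedents. Lascoux and Sch\"utzenberger showed that the
crystal reflections commute with rotation, and the device of checking an identity
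by cycling a tableau down to one row is also theirs \cite{LS2}
\cite[Section 5.6]{LLT}. Shimozono \cite{Sh} uses a similar induction to show
that his embeddings are well defined. The cases of Proposition \ref{block} in
which the block is at an end of the word correspond to lemmas in
\cite[Section 4.3]{SW} and (after transposition) in \cite{Sh}, both proved using
the cyclage poset. The operator $s_1s_2f_1s_2s_1$ in our proof is one of the
modified crystal operators of Lecouvey and Lenart \cite{LL}. Arias, Plaza and
Sagurie \cite[Section 4]{APS} recently computed its raising string length on
three-letter words with a block of ones, in order to describe the heads of
crystal atoms by a different catabolism test. Their computation is the closest
in spirit to our proof of Proposition \ref{block}.

Section \ref{comb sec} contains the statement and the complete proof. Section
\ref{app sec} gives two applications.

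\section{Combinatorics of standardization}
\label{comb sec}

\subsection{Tableaux and crystal operators}

Words have positive integer letters, and $|u|$ is the length of $u$. The
\textit{content} of $u$ is the sequence $\alpha$ in which $\alpha_i$ counts the
letters $i$. A word is \textit{standard} if its content is $(1^n)$ for some $n$.
A \textit{tableau} is column strict, of partition shape, and drawn in the English
way. It is identified with the word obtained by reading its rows from left to
right, bottom row first. A \textit{row} is a weakly increasing word. The set of
tableaux of content $\alpha$ is denoted $\TTT(\alpha)$.

We use the following properties of Schensted's row insertion \cite{Fu}. The map
$u\mapsto(P(u),Q(u))$ is a bijection from words to pairs of tableaux of equal
shape, the second of which is standard. A word $u$ is a tableau of shape $\la$ if
and only if $Q(u)$ is a certain tableau depending only on $\la$, and then
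$P(u)=u$. Erasing all letters greater than a given one commutes with $P$.

Fix $r\ge1$ and consider only the letters $r$ and $r+1$ of a word. Repeatedly
\textit{pair} an $r+1$ with an $r$ that immediately follows it, disregarding
letters already paired. The unpaired letters form a subword $r^p(r+1)^q$. The
\textit{reflection} $s_r$ replaces this subword by $r^q(r+1)^p$, and so exchanges
the $r$-th and $(r+1)$-st parts of the content. The operator $f_r$, defined when
$p>0$, changes the last unpaired $r$ into $r+1$. Both operators are injective.
We need one classical fact about them.

\begin{thm} \label{crystal} \cite{LS2} \cite[Theorem 5.5.1]{LLT}
If $g$ is $s_r$ or $f_r$ and $gu$ is defined, then
$P(gu)=gP(u)$ and $Q(gu)=Q(u)$.
\end{thm}

In particular $g$ takes a tableau to a tableau of the same shape, and a row to a
row.

\begin{lem} \label{rotation}
Let $g$ be $s_r$ or $f_1$, and suppose that $g(xz)=x'z'$ with $|x'|=|x|$.
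If $g=f_1$, assume that the word $x$ contains no $1$. Then $g(zx)=z'x'$.
\end{lem}
\begin{proof}
Let $g=s_r$. Write the word around a circle and carry out the pairing there. Two
pairs that are available at the same time are disjoint, so the set of surviving
letters does not depend on the order of pairing. We may form the usual pairs
first, leaving $r^p(r+1)^q$, and then pair the last $\min(p,q)$ of these letters
with the first $\min(p,q)$. The survivors are exactly the letters changed by
$s_r$. Hence the action of $s_r$ depends only on the circular word.

Let $g=f_1$. The unpaired ones of $zx$ are those of $z$. The unpaired ones of
$xz$ form a final segment of those of $z$, which is nonempty since $f_1(xz)$ is
defined. In both words $f_1$ therefore changes the last unpaired $1$ of $z$.
\end{proof}

\subsection{Catabolism and the map $\theta$}

Write a tableau as $T=xz$, where $z$ is its first row. Its \textit{catabolism} is
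\begin{equation*}
  \Cat(T)=P(zx).
\end{equation*}
For a standard tableau $S$, let $d(S)$ be the largest $i\ge0$ such that the first
row of $S$ begins with $Z_i=12\dotsm i$. Put $d_0(S)=0$ and
$d_k(S)=d(\Cat^{k-1}(S))$ for $k\ge1$. The \textit{catabolism type} $\cattype(S)$
has $k$-th part $d_k(S)-d_{k-1}(S)$. Thus $\cattype(S)\dom\mu$ means that
\begin{equation*}
  d_k(S)\ge\mu_1+\dots+\mu_k\qquad\text{for all $k\ge1$.}
\end{equation*}

A \textit{move} on words of content $\alpha$ is either a reflection $s_r$ or,
provided that $\alpha_1>\alpha_2+1$, the operator $f_1$. A \textit{chain} from
$\alpha$ to $\beta$ is a composition of moves that changes content $\alpha$ into
content $\beta$. The move $f_1$ is called a \textit{split} if $\alpha_2=0$. In
that case it changes the last $1$ of the word into a $2$.

Every word can be made standard by reflections and splits. Indeed, if some letter
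is repeated, reflections bring the content to the form $(a,0,\dots)$ with
$a\ge2$, and a split then increases the number of distinct letters. Once no
letter is repeated, reflections make the word standard.

\begin{prop} \label{independence}
On tableaux, every chain commutes with $\Cat$. Any two chains from $\alpha$ to
$\beta$ agree on all words of content $\alpha$.
\end{prop}
\begin{proof}
Let $g$ be a chain from $\alpha$ to $\beta$, and let $T=xz\in\TTT(\alpha)$ have
first row $z$. Each move of $g$ produces a tableau of the same shape, and a
tableau has no $1$ below its first row. So Lemma \ref{rotation} applies at every
step, giving
\begin{equation} \label{chain rotation}
  g(zx)=z'x',\qquad\text{where $gT=x'z'$ has first row $z'$.}
\end{equation}
Applying $P$ yields $g\,\Cat(T)=\Cat(gT)$.

If all letters of $T$ that are at most $k$ lie in $z$, then the letters of $zx$
that are at most $k+1$ form a row, so they lie in the first row of $\Cat(T)$.
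Hence $\Cat^j(T)$ is a row for some $j$.

Let $h$ be another chain from $\alpha$ to $\beta$. By Theorem \ref{crystal},
$gu=hu$ if and only if $gP(u)=hP(u)$. It therefore suffices to prove $gT=hT$,
which we do by induction on $j$. If $T$ is a row, then $gT$ and $hT$ are rows of
the same content, hence equal. Otherwise $g$ and $h$ agree on $\Cat(T)=P(zx)$ by
induction. They then agree on $zx$, and by \eqref{chain rotation} on $T$.
\end{proof}

Consequently there is exactly one standard word $\theta(u)$ that can be reached
from a given word $u$ by moves. It satisfies
\begin{equation} \label{theta RS}
  P(\theta(u))=\theta(P(u))\qquad\text{and}\qquad Q(\theta(u))=Q(u).
\end{equation}
The standardization map $\theta_\mu$ of \cite{La} and \cite[Section 4.2]{SW} is
by definition a chain from $\mu$ to $(1^n)$, so it is the restriction of $\theta$
to $\TTT(\mu)$.

\begin{thm} \label{image} \cite{SW}
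Let $\mu$ be a partition of $n$. A standard tableau $S$ with $n$ cells lies in
$\theta(\TTT(\mu))$ if and only if $\cattype(S)\dom\mu$.
\end{thm}

\begin{ex}
The tableaux of content $(2,2)$ are $1122$, $2\,112$, and $22\,11$. Their images
are $1234$, $4\,123$, and $34\,12$, of catabolism types $(4)$, $(3,1)$, and
$(2,2)$. The tableau $3\,124$ has type $(2,1,1)$ and is not in the image.
\end{ex}

\subsection{Proof of Theorem \ref{image}}

Let $u^{+k}$ be the word obtained by adding $k$ to each letter of $u$, and write
$u^+$ for $u^{+1}$. Fix $m\ge1$. For words $x$ and $y$ put
\begin{equation*}
  \blk{x}{y}=x^+\,1^m\,y^+\qquad\text{and}\qquad
  [x,y]=x^{+m}\,Z_m\,y^{+m}.
\end{equation*}

\begin{prop} \label{block}
Suppose that no letter occurs more than $m$ times in $yx$, and write
$\theta(yx)=y'x'$ with $|x'|=|x|$. Then $\theta(\blk{x}{y})=[x',y']$.
\end{prop}
\begin{proof}
Suppose that a reflection or a split takes $yx$ to $y_1x_1$, where $|x_1|=|x|$.
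We claim that a chain $g$ takes $\blk{x}{y}$ to $\blk{x_1}{y_1}$. For the
reflection $s_r$ let $g=s_{r+1}$. For a split, when $yx$ has content
$(a,0,\dots)$ with $a\ge2$, let $g=s_1s_2f_1s_2s_1$. This is a chain, since it
changes the first three parts of the content of $\blk{x}{y}$ as follows:
\begin{multline*}
  (m,a,0)\to(a,m,0)\to(a,0,m) \\
  \to(a-1,1,m)\to(a-1,m,1)\to(m,a-1,1).
\end{multline*}
In both cases
\begin{equation} \label{front}
  g(1^m\,y^+x^+)=1^m\,y_1^+x_1^+.
\end{equation}
For a reflection this is clear. For a split, $g$ acts only on the subword of
letters at most $3$. This subword is the row $1^m2^a$, so $g$ turns it into the
row $1^m2^{a-1}3$, which is \eqref{front}.

Now apply $g$ to $\blk{x}{y}$, keeping track of the prefix of length $|x|$. In
the case of a split, the prefix $x^+$ has no ones and at most $m$ twos. These
twos are all paired with letters of the block $1^m$, so $s_1$ does not change the
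prefix. As $s_2$ creates no ones, the prefix still has none when $f_1$ is
applied. So in both cases Lemma \ref{rotation} applies to every step of $g$, and
moving the prefix of $g\blk{x}{y}$ to the end gives the word \eqref{front}. This
proves the claim.

The word $yx$ can be taken to $y'x'$ by reflections and splits, and these
preserve the hypothesis on multiplicities. By the claim, some chain takes
$\blk{x}{y}$ to $\blk{x'}{y'}$. Finally, on a word with no letter $r+1$, the
reflection $s_r$ just renames $r$ as $r+1$. So reflections can add one to every
letter greater than $1$, after which a split changes the last $1$ into a $2$.
Doing this $m-1$ times takes $\blk{x'}{y'}$ to the standard word $[x',y']$.
\end{proof}

\begin{ex}
Let $m=3$, $x=1$, and $y=13$. A split takes $yx=131$ to $y'x'=132$. The
corresponding chain on $\blk{x}{y}$ is
\begin{equation*}
  211124\xrightarrow{s_1}211224\xrightarrow{s_2}311334
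  \xrightarrow{f_1}312334\xrightarrow{s_2}312224\xrightarrow{s_1}311124,
\end{equation*}
and $\theta(211124)=[2,13]=512346$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{image}]
We use induction on $n$, the case $n=0$ being trivial. Write $\mu=(m,\muhat)$.
Every $T\in\TTT(\mu)$ has the form $\blk{x}{y}$, where $1^my^+$ is its first row
and $yx$ has content $\muhat$. Since $\mu$ is a partition, Proposition
\ref{block} applies and shows that the first row of $\theta(T)$ begins with
$Z_m$. So each of the two conditions on $S$ implies $d(S)\ge m$, and we may assume
that $S=[x',y']$ with first row $Z_m(y')^{+m}$. Let $\Sh=P(y'x')$. By induction
it is enough to prove that
\begin{align}
  S\in\theta(\TTT(\mu))&\iff\Sh\in\theta(\TTT(\muhat)), \label{image step}\\
  \cattype(S)\dom\mu&\iff\cattype(\Sh)\dom\muhat. \label{type step}
\end{align}

Suppose that $S=\theta(T)$ with $T=\blk{x}{y}$ as above. Then $|x|=|x'|$, because
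$S$ and $T$ have the same shape. Proposition \ref{block} gives $y'x'=\theta(yx)$,
so $\Sh=\theta(P(yx))$. Conversely, suppose that $\Sh=\theta(U)$ with
$U\in\TTT(\muhat)$. Take the word corresponding to the pair $(U,Q(y'x'))$ and
write it as $yx$ with $|x|=|x'|$. Then $\theta(yx)=y'x'$ by \eqref{theta RS}, so
$\theta(\blk{x}{y})=S$ by Proposition \ref{block}. Hence $S$ is the image of
$P(\blk{x}{y})\in\TTT(\mu)$. This proves \eqref{image step}.

For a standard tableau $V=vz$ with first row $z$, let $V^*=[v,z]$. This is the
tableau $V^{+m}$ with $Z_m$ put in front of its first row. For any standard word
$u$ we have $P(Z_mu^{+m})=P(u)^*$, since no letter of $Z_m$ is ever bumped.
Therefore
\begin{equation*}
  \Cat(S)=\Sh^*,\qquad \Cat(V^*)=\Cat(V)^*,\qquad d(V^*)=m+d(V).
\end{equation*}
It follows that $d_{k+1}(S)=m+d_k(\Sh)$ for all $k\ge1$. Since $d_1(S)\ge m$,
this proves \eqref{type step}.
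\end{proof}

\section{Applications}
\label{app sec}

\subsection{Lascoux' formula}

We recall the following facts from \cite{LS1} \cite{LS2}. The cocharge of a word
$u$ of partition content depends only on $P(u)$, vanishes when $u$ is a row, and
satisfies $\cocharge(ax)=\cocharge(xa)+1$ for every letter $a>1$. The cocharge
Kostka-Foulkes polynomial $\tK_{\la,\mu}(q)$ is the sum of $q^{\cocharge(T)}$
over the tableaux $T$ of shape $\la$ and content $\mu$.

\begin{cor} \label{formula} \cite{La} \cite{SW}
For partitions $\la$ and $\mu$ of $n$,
\begin{equation*}
  \tK_{\la,\mu}(q)=\sum_S q^{\cocharge(S)},
\end{equation*}
the sum being over the standard tableaux $S$ of shape $\la$ with
$\cattype(S)\dom\mu$.
\end{cor}
\begin{proof}
If $T$ has partition content, then $\cocharge(T)-\cocharge(\Cat(T))$ is the
number of cells below the first row of $T$. Since $\Cat^j(T)$ is eventually a
row, $\cocharge(T)$ is determined by the shapes of the tableaux $\Cat^j(T)$. The
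injection $\theta_\mu$ preserves shape and commutes with $\Cat$, so it preserves
cocharge. Now apply Theorem \ref{image}.
\end{proof}

\subsection{Column catabolizability}

The column form of the criterion comes from Proposition \ref{block} by reading
tableaux in another order. The content need not be a partition here.

Let $\alpha=(m,\alhat)$ be a sequence of positive integers with sum $n$. For a
tableau $T$ with at least $m$ columns, let $c(T)$ be the word $T_wT_e$, where the
tableau $T_w$ consists of the first $m$ columns of $T$ and $T_e$ of the others.
If $S$ is standard with $n$ cells and $d(S)\ge m$, then $c(S)=[x',y']$ with
$(y')^{+m}=S_e$, and we put $\CCat_m(S)=P(y'x')$. Following \cite{SW}, call $S$
\textit{$\alpha$-column catabolizable} if $d(S)\ge m$ and $\CCat_m(S)$ is
$\alhat$-column catabolizable. The empty tableau is column catabolizable for the
empty sequence.

\begin{cor} \label{column}
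Let $\mu$ be the decreasing rearrangement of $\alpha$. A standard tableau $S$
with $n$ cells is $\alpha$-column catabolizable if and only if
$\cattype(S)\dom\mu$.
\end{cor}
\begin{proof}
Reflections map $\TTT(\alpha)$ bijectively onto $\TTT(\mu)$, so these sets have
the same image under $\theta$. By Theorem \ref{image} and induction, it suffices
to show that $S\in\theta(\TTT(\alpha))$ if and only if $d(S)\ge m$ and
$\CCat_m(S)\in\theta(\TTT(\alhat))$. We make two observations.

First, the hypothesis of Proposition \ref{block} served only to ensure that, at
each split, the current word $x$ has at most $m$ ones. It may be replaced by the
hypothesis that $P(x)$ has at most $m$ columns. For $Q(yx)$ determines the shape
of $P(x)$ \cite[Section 5.1]{Fu}, so that shape is unchanged by moves on $yx$,
and all the ones of $P(x)$ lie in its first row.

Second, consider the insertion of the word $T_e$ into $T_w$. Every letter in row
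$i$ of $T_e$ is at least as large as every letter in the first $i$ rows of $T_w$.
So no letter of $T_w$ is bumped, and $T_e$ is built to the right of $T_w$ just as
it would be from the empty tableau. Thus $P(c(T))=T$, and $Q(c(T))$ depends only
on the shape of $T$. By \eqref{theta RS}, $\theta(c(T))=c(\theta(T))$.

Now let $S=\theta(T)$ with $T\in\TTT(\alpha)$. Then $c(T)=\blk{x}{y}$, where
$y^+=T_e$ and $x$ is a tableau with at most $m$ columns. Hence $c(S)=[x',y']$
with $y'x'=\theta(yx)$ and $|x'|=|x|$. This gives $d(S)\ge m$ and
$\CCat_m(S)=\theta(P(yx))$. Conversely, suppose that $d(S)\ge m$, $c(S)=[x',y']$,
and $P(y'x')\in\theta(\TTT(\alhat))$. By \eqref{theta RS}, $y'x'=\theta(yx)$ for
a word $yx$ of content $\alhat$ with $|x|=|x'|$. The tableau $P(x)$ has the same
shape as $x'$, which has at most $m$ columns. So $\theta(\blk{x}{y})=c(S)$, and
$S$ is the image of $P(\blk{x}{y})\in\TTT(\alpha)$.
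\end{proof}

\begin{rem}
For a partition $\alpha$, Corollary \ref{column} is the equivalence of row and
column catabolizability proved in \cite{SW} and \cite{Bl}. As explained in
\cite[Section 4.4]{SW}, transposing the tableaux in Corollaries \ref{formula} and
\ref{column} gives the case of the Shimozono-Weyman conjecture in which $R$
consists of single columns.
\end{rem}

\end{document}
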